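# Exact entropy production from relaxation on short timescales

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second time derivative of the Kullback-Leibler divergence during relaxation is known to bound the steady-state entropy production of a Fokker-Planck system from below. These bounds are here replaced by a variational equality, valid in any dimension and at finite perturbation amplitude. It returns the whole entropy production unless the steady-state density has a continuous rotational symmetry, and in that case it is the best bound these data allow. A closed-form special case is exact for generic linear forces. The third derivative is shown to provide an upper bound, and the force fields that share all their relaxation curves are classified.

---

A nonequilibrium steady state (NESS) is sustained by probability currents, and their cost is the entropy production. If trajectories can be recorded, this cost is bounded by the thermodynamic uncertainty relation [1], which becomes an equality at short times after optimization over the measured current [2,3]. If only the density of a large ensemble is visible, one can turn to relaxation, whose spectrum is constrained by dissipation [4].

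Auconi [5] showed that a lower bound follows from one coarse-grained observable, the Kullback-Leibler divergence from the steady state, by comparing its initial curvature with that of an equilibrium reference. His bound for weak random gradients misses the entropy production of a linear test model by a factor of at least two. The published version [6] derives bounds for constant gradients and for density displacements.

Guo and Huang [7] wrote the curvature correction as a commutator and extended it to quantum dynamics, noting that it can vanish out of equilibrium. Auconi and Ito [8] replaced the equilibrium reference by a second observable, the intrinsic speed, and obtained a bound that is saturated in a linear model near equilibrium. In all these works the entropy production is bounded from below, for small perturbations. They leave open how much of the dissipation the divergence encodes.

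In this Letter that question is answered for overdamped diffusions. The curvature correction measures the strain of the steady flow, and the strain fixes the entropy production up to rigid rotations that preserve the density. This leads to an equality, to a two-sided estimate, and to an exact description of what relaxation curves cannot reveal. Full derivations are in the Supplementary Materials (SM).

*Fokker-Planck equation.* Consider the dynamics

$$d\boldsymbol x=\boldsymbol F(\boldsymbol x)\,dt+\sqrt{2T}\,d\boldsymbol W \tag{1}$$

in $\mathbb R^d$, $d\ge2$, with steady-state density $p^*>0$. As in Ref. [5], $T$ and $p^*$ are known and $\boldsymbol F$ is not. Brackets denote averages over $p^*$, $|\cdot|$ is the Euclidean or Frobenius norm, and $\|\cdot\|^2\equiv\langle|\cdot|^2\rangle$. The origin is placed at $\langle\boldsymbol x\rangle$, and $C\equiv\langle\boldsymbol x\boldsymbol x^{\mathsf T}\rangle$.

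A smooth function is called *regular* if it and each of its derivatives grow at most polynomially. It is assumed that $\boldsymbol F$ and $\ln p^*$ are regular and that $p^*$ has finite moments of all orders. Perturbations and trial fields are also taken regular.

With $\boldsymbol s\equiv\nabla\ln p^*$, the equilibrium force with the same density is $\boldsymbol F^{eq}=T\boldsymbol s$. The local mean velocity and the entropy production are

$$\boldsymbol\nu^*=\boldsymbol F-\boldsymbol F^{eq},\qquad \sigma^*=\|\boldsymbol\nu^*\|^2/T. \tag{2}$$

The field $\boldsymbol\nu^*$ is *solenoidal*, which here means $\nabla\cdot(p^*\boldsymbol\nu^*)=0$. The ratio $\rho=p/p^*$ obeys exactly

$$\partial_t\rho=(S-A)\rho,\qquad S\equiv T(\nabla^2+\boldsymbol s\cdot\nabla),\qquad A\equiv\boldsymbol\nu^*\cdot\nabla . \tag{3}$$

The observable is $D(t)=\langle\rho\ln\rho\rangle$. Its counterpart $D^{eq}(t)$ under $\boldsymbol F^{eq}$, from the same initial state, is computable from the known quantities.

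*Finite perturbations.* Let the initial state be

$$\rho(0)=(1+\phi/2)^2/Z,\qquad Z\equiv\langle(1+\phi/2)^2\rangle, \tag{4}$$

with $\phi$ bounded and $\inf\phi>-2$. For small centered $\phi$ this is the perturbation $\rho=1+\phi$ of Ref. [5]. Write $\mathsf e(\boldsymbol v)_{ij}\equiv(\partial_iv_j+\partial_jv_i)/2$ for the strain of a vector field, and $\mathsf E\equiv\mathsf e(\boldsymbol\nu^*)$. Then, with no expansion in the amplitude,

$$\xi[\phi]\equiv Z\,d_t^2(D-D^{eq})\big|_{t=0}=2T\langle\nabla\phi\cdot\mathsf E\,\nabla\phi\rangle . \tag{5}$$

This strain term is known from entropy methods for nonreversible diffusions [9,10], where it serves to estimate decay rates. Here it is inverted, using that the parametrization (4) makes it exactly quadratic. An unbounded $\phi$ is understood as the limit of its cutoffs, rescaled to be admissible.

*Relaxation equality.* Let $\mathcal K$ be the space of rigid rotations $\Omega\boldsymbol x$, $\Omega^{\mathsf T}=-\Omega$, that leave $p^*$ invariant, and let $P$ be the orthogonal projection onto it. The entropy production splits into a strain part and a rotation part,

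$$\sigma^*=\sigma_{\rm str}+\sigma_{\rm rot},\qquad \sigma_{\rm rot}\equiv\|P\boldsymbol\nu^*\|^2/T. \tag{6}$$

Any such $\Omega$ commutes with $C$. Hence $\mathcal K=\{0\}$ and $\sigma_{\rm rot}=0$ whenever the eigenvalues of $C$ are distinct.

Given a trial vector field $\boldsymbol\psi$, combine $2d$ relaxation experiments into

$$\Xi[\boldsymbol\psi]\equiv\frac14\sum_{i=1}^d\big(\xi[x_i+\psi_i]-\xi[x_i-\psi_i]\big)=2T\langle\mathsf E:\mathsf e(\boldsymbol\psi)\rangle . \tag{7}$$

If $\boldsymbol\psi$ has compact support, $x_i$ can be cut off outside it without changing $\Xi$, so no limit is needed. For any scalar $g$, integration by parts gives

$$\Xi[\boldsymbol\psi]=T\langle\boldsymbol\nu^*\cdot\boldsymbol u\rangle,\qquad \boldsymbol u\equiv\nabla g-\frac{2}{p^*}\nabla\cdot\big[p^*\mathsf e(\boldsymbol\psi)\big]. \tag{8}$$

Thus $\Xi$ measures a mean current. The free gradient, familiar from the geometric decomposition of entropy production [11], requires no measurement. It is shown in the SM that the fields $\boldsymbol u$ are dense in the orthogonal complement of $\mathcal K$, and therefore

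$$\boxed{\;\sigma^*-\sigma_{\rm rot}=\sup_{\boldsymbol\psi,\,g}\frac{\Xi[\boldsymbol\psi]^2}{T^3\,\|\boldsymbol u\|^2}\;} \tag{9}$$

Compactly supported $\boldsymbol\psi$ and $g$ suffice. This is the first main result of this Letter. Without a continuous rotational symmetry of $p^*$, it gives $\sigma^*$ itself, for nonlinear forces arbitrarily far from equilibrium.

Equation (9) is optimal in every case. The force $\boldsymbol F-P\boldsymbol\nu^*$ has the same $p^*$ and the same $\xi[\phi]$ for all $\phi$, and its entropy production is exactly $\sigma_{\rm str}$. No lower bound built from these data can therefore exceed Eq. (9). This includes those of Refs. [5,6] and the classical bounds of Ref. [7].

No prior knowledge of the currents is needed to approach the supremum. For $N$ fixed pairs $(\boldsymbol\psi_a,g_a)$, set $b_a=\Xi[\boldsymbol\psi_a]$ and $\Gamma_{ab}=\langle\boldsymbol u_a\cdot\boldsymbol u_b\rangle$. The best bound within their span is $b^{\mathsf T}\Gamma^{+}b/T^3$, where $\Gamma^+$ is the pseudoinverse. It increases to $\sigma_{\rm str}$ as the span of the $\boldsymbol u_a$ becomes dense.

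*Weak spatial gradients.* Constant gradients measure the mean strain $\bar{\mathsf E}\equiv\langle\mathsf E\rangle$. Let $I\equiv\langle\boldsymbol s\boldsymbol s^{\mathsf T}\rangle$, and use axes in which $C=\mathrm{diag}(c_1,\dots,c_d)$. Restricting Eq. (9) to linear $\boldsymbol\psi$ and quadratic $g$ gives, for every symmetric matrix $B$,

$$\sigma_{\rm str}\ge\frac1T\,\frac{(\bar{\mathsf E}:B)^2}{\mathrm{tr}(BIB)-2\sum_{ij}B_{ij}^2/(c_i+c_j)} . \tag{10}$$

If the denominator vanishes, so does the numerator, and the ratio is read as zero. For every linear force, in any dimension, the best $B$ gives equality.

Now take the planar ensemble of Ref. [5], $\phi=\epsilon\sin(\boldsymbol k\cdot\boldsymbol x+\varphi)+\text{const}$, with uniformly random phase and direction. To leading order in $k$, Eq. (10) yields

$$\sigma^*\ge\frac{16}{3}\,\frac{\mathrm{Var}(\xi)}{T\epsilon^4k^4\,\big(J-4T^2/\mathrm{tr}\,C\big)},\qquad J\equiv T^2\,\mathrm{tr}\,I . \tag{11}$$

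This is the second main result. The bound of Ref. [5] has $8/3$ in place of $16/3$, and $J$ in place of its excess over the Cramér-Rao minimum $4T^2/\mathrm{tr}\,C$. The same experiments thus give a bound at least twice as large. It is an equality for all planar linear forces with $c_1\ne c_2$.

*Upper bound.* Finitely many values of $\xi$ cannot bound $\sigma^*$ from above, since they impose finitely many linear constraints on an infinite-dimensional space of flows. One more derivative changes this. In the linear regime, let $\zeta[\phi]\equiv d_t^3(D-D^{eq})|_{t=0}$. Then

$$\Lambda\equiv\|\mathsf E\|^2=\frac{1}{4T}\Big(6\,\Xi[\boldsymbol F^{eq}]-\sum_{i=1}^d\zeta[x_i]\Big). \tag{12}$$

The total squared strain is therefore measured by $3d$ fixed experiments, which combine constant gradients with density displacements. Define

$$\kappa\equiv\inf\big\{\|\mathsf e(\boldsymbol v)\|^2/\|\boldsymbol v\|^2:\ \boldsymbol v\ne0\text{ regular and solenoidal},\ \boldsymbol v\perp\mathcal K\big\}. \tag{13}$$

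This constant depends only on $p^*$. It is positive under the hypotheses of the weighted Poincaré-Korn inequality [12], which are stated in the SM. When $\kappa>0$, every solenoidal $\boldsymbol\psi\perp\mathcal K$ gives

$$\Big|\sqrt{T\sigma_{\rm str}}-\|\boldsymbol\psi\|\Big|^2\le\frac{\Lambda-\Xi[\boldsymbol\psi]/T+\|\mathsf e(\boldsymbol\psi)\|^2}{\kappa}. \tag{14}$$

This is the third main result. The choice $\boldsymbol\psi=0$ gives $\sigma_{\rm str}\le\Lambda/(T\kappa)$, with the best possible constant for the given $p^*$. Other choices give a measurable error bar, which shrinks to zero at $\boldsymbol\psi=\boldsymbol\nu^*-P\boldsymbol\nu^*$.

*Complete relaxation curves.* It remains to ask whether $\sigma_{\rm rot}$ appears at later times. Let $\mathrm{ad}\,\boldsymbol K\equiv[\boldsymbol\nu^*,\boldsymbol K]$ denote the Lie bracket of vector fields, and define

$$\mathcal K_n\equiv\{\boldsymbol K:\ \mathrm{ad}^j\boldsymbol K\in\mathcal K\ \text{ for }0\le j\le n\}. \tag{15}$$

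These spaces decrease to a limit $\mathcal K_\infty$, reached at some $n\le\dim\mathcal K\le d(d-1)/2$. For two forces $\boldsymbol F$ and $\boldsymbol F+\boldsymbol K$ with the same $p^*$ and $T$, the following holds.

(i) In the linear regime, the initial derivatives of $D$ through order $n+2$ agree for all perturbations if and only if $\boldsymbol K\in\mathcal K_n$.

(ii) The curves $D(t)$ agree at all times and for all initial densities if and only if $\boldsymbol K\in\mathcal K_\infty$.

This is the fourth main result. If $P_\infty$ projects onto $\mathcal K_\infty$, the least entropy production compatible with all relaxation curves is

$$\sigma^*-\|P_\infty\boldsymbol\nu^*\|^2/T, \tag{16}$$

and finitely many derivative orders at $t=0$ already determine it. In the plane, three derivatives determine $\boldsymbol F$, and hence $\sigma^*$, unless $p^*$ and $\boldsymbol F$ are both rotationally symmetric. In that remaining case no relaxation curve reveals $\sigma_{\rm rot}$.

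*Basic linear signal-response model.* Take $\boldsymbol F=[-\beta x,\gamma(x-y)]$ and $\delta=\gamma/(\gamma+\beta)$. The moments given in Ref. [5] are $J=T\beta/(1-\delta)$ and $\mathrm{tr}\,C=T(1+\delta^2)/(\beta\delta)$. The ratio of Eq. (11) to the earlier bound is

$$\frac{2J}{J-4T^2/\mathrm{tr}\,C}=\frac{2(1+\delta^2)}{1-4\delta+5\delta^2}=\frac{2(1+\delta^2)^2}{4\delta^4+(1-\delta)^4}. \tag{17}$$

This is precisely the factor, between $2$ and $6+4\sqrt2$, by which that bound falls short of $\sigma^*$. The gap is closed for all parameter values.

*Nonlinear examples.* Let $p^*$ be a planar Gaussian with inverse variances $\boldsymbol h=(h_1,h_2)$, carrying an arbitrary nonlinear current. Equation (9) then becomes an explicit sum rule,

$$\sigma_{\rm str}=\sum_{\kappa_{\boldsymbol m}>0}\frac{\Xi[\boldsymbol v_{\boldsymbol m}]^2}{4T^3\kappa_{\boldsymbol m}^2},\qquad \kappa_{\boldsymbol m}=\frac{\boldsymbol m\cdot\boldsymbol h}{2}-\frac{h_1h_2(m_1+m_2)}{\boldsymbol m\cdot\boldsymbol h}. \tag{18}$$

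Here $m_1,m_2\ge1$ are integers and $\boldsymbol v_{\boldsymbol m}$ are the polynomial fields of Eq. (S4). The constant $\kappa$ is the smallest positive $\kappa_{\boldsymbol m}$.

As a specific case, take the standard Gaussian and $\boldsymbol\nu^*=\omega(|\boldsymbol x|^2-4)\boldsymbol x^\perp$, with $\boldsymbol x^\perp=(-x_2,x_1)$. Every plane wave, constant gradient or displacement gives $\xi=0$, so bounds based on these ensembles are trivial. The four experiments with $\boldsymbol\psi=(|\boldsymbol x|^2-4)\boldsymbol x^\perp$ instead return the exact value $\sigma^*=16\omega^2/T$.

*Discussion.* Generically the divergence encodes all of the steady-state dissipation, and the only obstruction is a rigid rotation that preserves the density. Observables that compare the density at two times, such as the intrinsic speed of Ref. [8], can see such rotations and are not subject to Eq. (16). When $\mathcal K=\{0\}$, however, Eq. (9) is already exact without them. The split (6) is fixed by the symmetry of $p^*$, and it differs from the oscillatory-nonnormal decomposition known for linear systems [14].

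The method requires shaped initial densities, and the upper bound still relies on the linear regime. Time derivatives also amplify measurement noise, whose statistical cost has not been analyzed here.

---

# Supplementary Materials

## I. Regularity

Let $\chi_\ell(\boldsymbol x)=\chi(\boldsymbol x/\ell)$, where $0\le\chi\le1$ is smooth, compactly supported and equal to one near the origin. Inserting $\chi_\ell$ and letting $\ell\to\infty$ by dominated convergence justifies every integration by parts among regular functions. In particular,

$$\langle f\,Sf'\rangle=-T\langle\nabla f\cdot\nabla f'\rangle,\qquad \langle f\,Af'\rangle=-\langle f'Af\rangle,\qquad\langle\boldsymbol x\boldsymbol s^{\mathsf T}\rangle=-\mathbb 1 .$$

Likewise $\langle\boldsymbol v\cdot\nabla f\rangle=0$ for solenoidal $\boldsymbol v$.

Every regular solenoidal $\boldsymbol\nu^*$ defines a valid dynamics with steady state $p^*$. Indeed, a bounded solution $w$ of Eq. (3) satisfies

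$$d_t\langle\chi_\ell^2w^2\rangle\le2\sup w^2\,\big\langle T|\nabla\chi_\ell|^2+|\boldsymbol\nu^*||\nabla\chi_\ell|\big\rangle\to0 .$$

Bounded solutions are therefore unique, which excludes explosion. Moreover $d_t\langle\chi_\ell w\rangle=\langle w(S+A)\chi_\ell\rangle\to0$, so $p^*$ is invariant.

With $L=S-A$, it follows that $e^{tL}$ is a Markov semigroup that contracts every $L^r(p^*)$. The identity $e^{tL}f=f+\int_0^te^{\tau L}Lf\,d\tau$ extends by cutoff to regular $f$. Since $Lf$ is again regular, $e^{tL}f$ is smooth in $t\ge0$ in $L^r(p^*)$ for all $r<\infty$. Upper and positive lower bounds on $\rho$ are preserved in time, so $D$ can be differentiated at $t=0$ to any order.

## II. Derivation of Eqs. (5) and (7)

At $t=0$,

$$d_t^2D=\langle(L\rho)^2/\rho\rangle+\langle\ln\rho\;L(L\rho)\rangle=\big\langle L\rho\,\big[L\rho/\rho+(S+A)\ln\rho\big]\big\rangle .$$

The terms with $A$ in the square bracket cancel. With $r=\sqrt\rho$, the rest is $S\rho/\rho+S\ln\rho=4Sr/r$. Hence $d_t^2D=4\langle(L\rho)\,Sr/r\rangle$, and

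$$d_t^2(D-D^{eq})=-4\langle(A\rho)\,Sr/r\rangle=-8\langle Ar\,Sr\rangle=-2\langle A\phi\,S\phi\rangle/Z .$$

Integrating by parts,

$$\xi[\phi]=2T\langle\nabla\phi\cdot\nabla(\boldsymbol\nu^*\cdot\nabla\phi)\rangle=2T\langle\nabla\phi\cdot\mathsf E\nabla\phi\rangle+T\langle\boldsymbol\nu^*\cdot\nabla|\nabla\phi|^2\rangle .$$

The last average vanishes, which proves Eq. (5). The associated symmetric bilinear form is

$$\xi[f,f']=\langle f\,[A,S]f'\rangle=2T\langle\nabla f\cdot\mathsf E\nabla f'\rangle . \tag{S1}$$

Equation (7) follows from $\Xi[\boldsymbol\psi]=\sum_i\xi[x_i,\psi_i]$ and the symmetry of $\mathsf E$.

## III. Derivation of Eq. (9)

A smooth field with zero strain is a rigid motion $\Omega\boldsymbol x+\boldsymbol b$. If it is also solenoidal, then $b_i=\langle\boldsymbol v\cdot\nabla x_i\rangle=0$ and $\Omega\boldsymbol x\cdot\nabla p^*=0$. Thus $\mathcal K$ is exactly the space of solenoidal fields with zero strain. The identity $\langle\Omega\boldsymbol x\cdot\nabla(x_ix_j)\rangle=0$ also gives $[\Omega,C]=0$.

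For any regular solenoidal $\boldsymbol v$,

$$\langle\boldsymbol v\cdot\boldsymbol u\rangle=2\langle\mathsf e(\boldsymbol v):\mathsf e(\boldsymbol\psi)\rangle .$$

Taking $\boldsymbol v=\boldsymbol\nu^*$ proves Eq. (8), and taking $\boldsymbol v\in\mathcal K$ shows that $\boldsymbol u\perp\mathcal K$.

Conversely, let $\boldsymbol v\in L^2(p^*)$ be orthogonal to all $\boldsymbol u$ generated by compactly supported $\boldsymbol\psi$ and $g$. In the sense of distributions,

$$\nabla\cdot(p^*\boldsymbol v)=0,\qquad\nabla\cdot[p^*\mathsf e(\boldsymbol v)]=0 .$$

The second system has smooth coefficients, and its principal symbol is proportional to the positive matrix $|\boldsymbol k|^2\mathbb 1+\boldsymbol k\boldsymbol k^{\mathsf T}$. By elliptic regularity $\boldsymbol v$ is smooth, so $\boldsymbol\psi=\chi_\ell^2\boldsymbol v$ is an allowed test field. It gives

$$\|\chi_\ell\,\mathsf e(\boldsymbol v)\|^2=-2\langle\chi_\ell\,\boldsymbol v\cdot\mathsf e(\boldsymbol v)\nabla\chi_\ell\rangle\le2\sup|\nabla\chi_\ell|\;\|\boldsymbol v\|\,\|\chi_\ell\,\mathsf e(\boldsymbol v)\| .$$

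As $\ell\to\infty$, this forces $\mathsf e(\boldsymbol v)=0$, and hence $\boldsymbol v\in\mathcal K$.

The fields $\boldsymbol u$ therefore form a dense linear subspace of $\mathcal K^\perp$. Consequently

$$\sup_{\boldsymbol u\ne0}\frac{\langle\boldsymbol\nu^*\cdot\boldsymbol u\rangle^2}{\|\boldsymbol u\|^2}=\|\boldsymbol\nu^*-P\boldsymbol\nu^*\|^2=T\sigma_{\rm str},$$

which with Eq. (8) is Eq. (9).

## IV. Derivation of Eqs. (10) and (11)

Choose $\boldsymbol\psi=B\boldsymbol x/2$ and $g=-\boldsymbol x\cdot G\boldsymbol x/2$, with $B$ and $G$ symmetric. Then $\Xi=T\,\bar{\mathsf E}:B$ and $\boldsymbol u=-B\boldsymbol s-G\boldsymbol x$, so

$$\|\boldsymbol u\|^2=\mathrm{tr}(BIB)-2\,\mathrm{tr}(BG)+\mathrm{tr}(GCG). \tag{S2}$$

The minimum over $G$ is at $G_{ij}=2B_{ij}/(c_i+c_j)$, which gives Eq. (10).

For a linear force, $\boldsymbol s=-C^{-1}\boldsymbol x$ and $\boldsymbol\nu^*=QC^{-1}\boldsymbol x$. Here $Q=\langle\boldsymbol\nu^*\boldsymbol x^{\mathsf T}\rangle$ is antisymmetric, because $\langle\boldsymbol\nu^*\cdot\nabla(x_ix_j)\rangle=0$. With the optimal $G$,

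$$u_i=\sum_jB_{ij}\,\frac{c_i-c_j}{c_i+c_j}\,\frac{x_j}{c_j}.$$

Set $B_{ij}=Q_{ij}(c_i+c_j)/(c_i-c_j)$ when $c_i\neq c_j$, and $B_{ij}=0$ otherwise. The matrix of $\boldsymbol\nu^*-\boldsymbol u$ is then antisymmetric and commutes with $C$, so this field lies in $\mathcal K$. Since $\boldsymbol u\perp\mathcal K$, one has $\boldsymbol u=\boldsymbol\nu^*-P\boldsymbol\nu^*$, and Eq. (10) is an equality.

In general $\mathrm{tr}\,\bar{\mathsf E}=-\langle\boldsymbol\nu^*\cdot\nabla\ln p^*\rangle=0$. For $d=2$ this implies $\bar{\mathsf E}^2=\tfrac12|\bar{\mathsf E}|^2\mathbb 1$. Taking $B=\bar{\mathsf E}$ and $G=2\bar{\mathsf E}/\mathrm{tr}\,C$ in Eq. (S2) gives $\|\boldsymbol u\|^2=\tfrac12|\bar{\mathsf E}|^2(\mathrm{tr}\,I-4/\mathrm{tr}\,C)$, and so

$$\sigma_{\rm str}\ge\frac{2T|\bar{\mathsf E}|^2}{J-4T^2/\mathrm{tr}\,C}.$$

The denominator equals $T^2\|\boldsymbol s+2\boldsymbol x/\mathrm{tr}\,C\|^2$ and vanishes only for an isotropic Gaussian. For a linear force with $c_1\neq c_2$, the matrix $\bar{\mathsf E}$ is purely off-diagonal. The present $B$ and $G$ are then proportional to the optimal ones, so equality holds.

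For the plane-wave ensemble with $\boldsymbol k=k\boldsymbol n$, Eq. (5) gives to leading order

$$\xi=2T\epsilon^2k^2\cos^2\!\varphi\;\boldsymbol n\cdot\bar{\mathsf E}\boldsymbol n .$$

Over directions, $\boldsymbol n\cdot\bar{\mathsf E}\boldsymbol n$ has mean zero and mean square $|\bar{\mathsf E}|^2/4$. The mean of $\cos^4\varphi$ is $3/8$. Hence $\mathrm{Var}(\xi)=\tfrac38T^2\epsilon^4k^4|\bar{\mathsf E}|^2$, and Eq. (11) follows.

## V. Derivation of Eqs. (12) and (14)

In the linear regime, $D=\tfrac12\langle(e^{tL}\phi)^2\rangle$ for centered $\phi$. Its initial derivatives are $d_t^nD=\tfrac12\langle\phi M_n\phi\rangle$, where

$$M_0=1,\qquad M_{n+1}=SM_n+M_nS+[A,M_n]. \tag{S3}$$

For $n\ge1$ these symmetric differential operators annihilate constants, so centering is immaterial. Let $S_0=S$ and $S_{j+1}=[A,S_j]$. Then

$$M_1=2S,\qquad M_2=4S^2+2S_1,\qquad M_3=8S^3+6(SS_1+S_1S)+2[A,S_1].$$

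Subtracting the equilibrium term $8S^3$ and using Eq. (S1),

$$\zeta[\phi]=6\,\xi[S\phi,\phi]-2\,\xi[A\phi,\phi].$$

Now $Sx_i=F_i^{eq}$ and $Ax_i=\nu_i^*$. Summing over $i$ gives

$$\sum_i\zeta[x_i]=6\,\Xi[\boldsymbol F^{eq}]-2\,\Xi[\boldsymbol\nu^*]=6\,\Xi[\boldsymbol F^{eq}]-4T\Lambda,$$

which is Eq. (12).

The field $\boldsymbol v=\boldsymbol\nu^*-P\boldsymbol\nu^*-\boldsymbol\psi$ is solenoidal and orthogonal to $\mathcal K$. Therefore

$$\kappa\|\boldsymbol v\|^2\le\|\mathsf E-\mathsf e(\boldsymbol\psi)\|^2=\Lambda-\Xi[\boldsymbol\psi]/T+\|\mathsf e(\boldsymbol\psi)\|^2 ,$$

and the triangle inequality gives Eq. (14). The constant cannot be improved, because every field in Eq. (13) is the steady velocity of the force $\boldsymbol F^{eq}+\boldsymbol v$.

For the positivity of $\kappa$, Theorem 1 of Ref. [12] is used. Suppose that $p^*$ satisfies a Poincaré inequality, and that for each $\varepsilon>0$ there is a $C_\varepsilon$ with $|\nabla\boldsymbol s|\le\varepsilon|\boldsymbol s|^2+C_\varepsilon$. Then there is a finite $C_{PK}$ such that

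$$\|\boldsymbol v-\Pi\boldsymbol v\|^2\le C_{PK}\|\mathsf e(\boldsymbol v)\|^2\qquad\text{for all }\boldsymbol v\in H^1(p^*),$$

where $\Pi$ projects orthogonally onto all rigid motions.

The rigid motions form a finite-dimensional space. It meets the closed space of solenoidal fields orthogonal to $\mathcal K$ only in zero. On the latter space, therefore, $\|\Pi\boldsymbol v\|\le c\|\boldsymbol v\|$ for some $c<1$. It follows that $\kappa\ge(1-c^2)/C_{PK}>0$.

## VI. Derivation of statements (i) and (ii)

Identify the solenoidal field $\boldsymbol K$ with the operator $K=\boldsymbol K\cdot\nabla$. Let $K_0=K$ and $K_{j+1}=[A,K_j]$. Each $K_j$ corresponds to the regular solenoidal field $\mathrm{ad}^j\boldsymbol K$. If $\mathcal K_{n+1}=\mathcal K_n$, this space is invariant under $\mathrm{ad}$ and the sequence is constant from then on. This happens within $\dim\mathcal K$ steps.

*Statement (i).* Primes refer to the force $\boldsymbol F+\boldsymbol K$. The quadratic forms determine the symmetric operators $M_j$, and $M_1'=M_1$. If $M_j'=M_j$, Eq. (S3) gives

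$$M'_{j+1}-M_{j+1}=[K,M_j].$$

The derivatives therefore agree through order $n+2$ exactly when $K$ commutes with $M_1,\dots,M_{n+1}$.

By induction on Eq. (S3), $M_{j+1}$ equals $2S_j$ plus a noncommutative polynomial in $S_0,\dots,S_{j-1}$. The condition is thus equivalent to $[K,S_j]=0$ for all $j\le n$.

Commuting $A$ with a relation $[K_a,S_b]=0$ gives $[K_{a+1},S_b]=-[K_a,S_{b+1}]$. By induction on $a+b$, the condition is equivalent to $[K_a,S_b]=0$ for all $a+b\le n$. By the same induction, this is equivalent to $[K_j,S]=0$ for all $j\le n$.

Finally, Eq. (S1) holds with any regular solenoidal $\boldsymbol v$ in place of $\boldsymbol\nu^*$. It shows that $[\boldsymbol v\cdot\nabla,S]=0$ if $\mathsf e(\boldsymbol v)=0$. The converse follows by taking $f=x_i$, $f'=v_i$ and summing over $i$. The condition is therefore $\boldsymbol K\in\mathcal K_n$.

*Statement (ii).* Necessity follows from (i). Sufficiency uses a moving frame, as is common in advection-diffusion problems [13].

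Let $\boldsymbol K\in\mathcal K_\infty$. This space is finite-dimensional and invariant under $\mathrm{ad}$. The equation $d_tK(t)=-[A,K(t)]$ with $K(0)=K$ therefore has a solution in it, of the form $K(t)=\Omega(t)\boldsymbol x\cdot\nabla$.

Define rotations by $d_tO=-\Omega(t)O$ with $O(0)=\mathbb 1$, and let $Vf=f\circ O$. Then $d_tV=-VK(t)$. The rotations preserve $p^*$, so $V$ commutes with $S$ and leaves $D$ unchanged. Moreover,

$$d_t\big\{V(A+K(t))V^{-1}\big\}=V\big([A,K(t)]+d_tK(t)\big)V^{-1}=0,$$

so $V(A+K(t))=(A+K)V$. For a solution $\rho$ of Eq. (3), it follows that

$$\partial_t(V\rho)=V\big(S-A-K(t)\big)\rho=(S-A-K)V\rho .$$

By uniqueness, $\rho'=V\rho$ for bounded initial data, and by $L^1(p^*)$ contraction for all initial densities. Hence $D'(t)=D(t)$. Minimizing $\|\boldsymbol\nu^*+\boldsymbol K\|^2/T$ over $\mathcal K_\infty$ gives Eq. (16).

*The plane.* Here $\mathcal K\ne\{0\}$ only if $p^*$ is radial, and $\mathcal K$ is then spanned by $\boldsymbol x^\perp$. This field lies in $\mathcal K_1$ exactly when $[\boldsymbol\nu^*,\boldsymbol x^\perp]=c\,\boldsymbol x^\perp$ for some constant $c$. In that case, rotating $\boldsymbol\nu^*$ by an angle $\theta$ changes it by $\pm c\theta\,\boldsymbol x^\perp$, and periodicity forces $c=0$. Thus $\mathcal K_1\neq\{0\}$ exactly when $p^*$ and $\boldsymbol\nu^*$ are both rotationally symmetric, and then $\mathcal K_\infty=\mathcal K$.

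## VII. Nonlinear examples

Let $H_{\boldsymbol m}$ be the orthonormal Hermite polynomials of the Gaussian $p^*$, so that $\partial_1H_{m_1,m_2}=\sqrt{m_1h_1}\,H_{m_1-1,m_2}$, and likewise for $\partial_2$. A regular field is solenoidal exactly when it is orthogonal to all $\nabla H_{\boldsymbol m}$. Expanding its components then shows that it has the form $\sum a_{\boldsymbol m}\boldsymbol v_{\boldsymbol m}$, with the orthonormal fields

$$\boldsymbol v_{\boldsymbol m}=\frac{\big(\sqrt{m_2h_2}\,H_{m_1-1,m_2},\ -\sqrt{m_1h_1}\,H_{m_1,m_2-1}\big)}{\sqrt{\boldsymbol m\cdot\boldsymbol h}},\qquad m_1,m_2\ge1 . \tag{S4}$$

The strain components $11$, $22$ and $12$ of $\boldsymbol v_{\boldsymbol m}$ are multiples of $H_{m_1-2,m_2}$, $H_{m_1,m_2-2}$ and $H_{m_1-1,m_2-1}$. Different modes therefore have orthogonal strains, and

$$\|\mathsf e(\boldsymbol v_{\boldsymbol m})\|^2=\frac{h_1h_2(2m_1m_2-m_1-m_2)+\frac12(m_1h_1-m_2h_2)^2}{\boldsymbol m\cdot\boldsymbol h}=\kappa_{\boldsymbol m}.$$

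This vanishes only for $\boldsymbol m=(1,1)$ with $h_1=h_2$, where $\boldsymbol v_{\boldsymbol m}$ spans $\mathcal K$. Hermite expansions of regular fields can be differentiated termwise in $L^2(p^*)$. For $\boldsymbol\nu^*=\sum a_{\boldsymbol m}\boldsymbol v_{\boldsymbol m}$ this gives $\Xi[\boldsymbol v_{\boldsymbol m}]=2T\kappa_{\boldsymbol m}a_{\boldsymbol m}$. Parseval's identity then yields Eq. (18) and the stated value of $\kappa$.

For the last example, $\boldsymbol\nu^*=\omega\boldsymbol\psi$ and $\mathsf e(\boldsymbol\psi)=\boldsymbol x\boldsymbol x^{\perp\mathsf T}+\boldsymbol x^\perp\boldsymbol x^{\mathsf T}$. Plane waves, constant gradients and displacements of the standard Gaussian all depend on a single coordinate $\boldsymbol n\cdot\boldsymbol x$. The quantity

$$\boldsymbol n\cdot\mathsf E\boldsymbol n=2\omega(\boldsymbol n\cdot\boldsymbol x)(\boldsymbol n\cdot\boldsymbol x^\perp)$$

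is odd under the reflection that fixes $\boldsymbol n$, so $\xi=0$ for each of them.

The moments $\langle|\boldsymbol x|^2\rangle=2$, $\langle|\boldsymbol x|^4\rangle=8$ and $\langle|\boldsymbol x|^6\rangle=48$ give $\|\boldsymbol\psi\|^2=\|\mathsf e(\boldsymbol\psi)\|^2=16$. With $g=0$ one finds $\boldsymbol u=2\boldsymbol\psi$ and $\Xi=32T\omega$. The ratio in Eq. (9) is then $16\omega^2/T=\sigma^*$.
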